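# Realizability on orthogonal surfaces is NP-complete in every dimension d ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every 3-polytope, with one facet removed, can be realized on an orthogonal surface in ℝ³. Bayer–Peeva–Sturmfels and Felsner–Kappes asked which complexes and polytopes can be realized in higher dimensions. We prove that this problem is NP-complete for every fixed d ≥ 4, already for simplicial polytopes given by coordinates. We also reduce 4-to-1 games to the order dimension of graphs. Together with the recent hardness theorem of Fei, Minzer and Wang, this answers a 1991 question of Trotter: for every t ≥ 4 it is NP-complete to decide whether the incidence poset of a graph has dimension at most t.

## 1. Introduction

An *orthogonal surface* is the boundary of $V+\mathbb R^d_{\ge0}$ for a finite set $V$. Its corners, called characteristic points, are ordered by dominance. Let $\sigma$ be a facet of a $d$-polytope $P$. The pair $(P,\sigma)$ is *realizable* if the poset of nonempty proper faces of $P$ other than $\sigma$ is isomorphic to the poset of characteristic points of an orthogonal surface in $\mathbb R^d$.

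Scarf [Sca] proved that every generic suspended surface realizes a simplicial polytope. In dimension three every pair $(P,\sigma)$ is realizable [Sch, M, F]. This strengthens the Brightwell–Trotter theorem [BT]. It also underlies Schnyder's theorem [Sch] that a graph $G$ is planar if and only if $\dim G\le3$. Here $\dim G$ is the order dimension of the vertex–edge incidence poset. Two questions ask what remains of this theory in higher dimensions.

**Which polytopes are realizable?** This is Problem 1 of Felsner and Kappes [FK]. Bayer, Peeva and Sturmfels [BPS] asked it for Scarf complexes of monomial ideals. The known results for $d\ge4$ are partial:

- Neighborly 4-polytopes with at least 13 vertices are not realizable, and there are obstructions from edge density [BPS, HM, AFT].
- Felsner and Kappes give realizable families and counting obstructions. Their obstructions explain 2344 of 2957 non-realizable examples on nine vertices.
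- A conjectured characterization by TD-Delaunay complexes fails for $d=4$ [GI].

To my knowledge, the complexity of the problem was unknown.

**Theorem 1.** *Fix $d\ge4$. Given a simplicial $d$-polytope $P$ with rational vertex coordinates and a facet $\sigma$, it is NP-complete to decide whether $(P,\sigma)$ is realizable. It is also NP-complete to decide whether $(P,\sigma)$ is realizable for some $\sigma$.*

Thus, unless NP = coNP, no system of efficiently checkable obstructions characterizes realizability. By Lemma 3, the theorem holds whether or not the surface is required to be generic. In particular, recognizing Scarf complexes of generic artinian monomial ideals in four variables is NP-complete.

**Which graphs have dimension at most $t$?** Trotter [T] asked whether deciding $\dim G\le t$ is NP-complete for fixed $t\ge4$; the question is repeated in [FMP]. Hardness is known for general posets of height two [Y, FMP], and unbounded dimension is hard to approximate [CLN]. These results do not cover incidence posets.

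**Theorem 2.** *For every $t\ge4$ there is $\varepsilon>0$ with the following property. A 4-to-1 game with bounded alphabets can be transformed in polynomial time into a graph $G$ such that:*

- *if the game has value 1, then $G$ is 3-colorable and $\dim G\le4$;*
- *if the game has value at most $\varepsilon$, then $\dim G>t$.*

Fei, Minzer and Wang [FMW] prove that for every $\varepsilon>0$ there is an alphabet bound for which these two kinds of games are NP-hard to distinguish. Their theorem gives:

**Corollary.** *For every $t\ge4$ it is NP-hard to distinguish $\dim G\le4$ from $\dim G>t$. In particular, deciding $\dim G\le t$ is NP-complete.*

The paper [FMW] is a recent preprint. Only the Corollary depends on it.

For Theorem 1 we build "corridors" of tetrahedra along which one coordinate must increase in every realization. A closed corridor therefore prevents realizability, but it does not prevent convexity. We join corridors by switches that encode satisfiability.

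## 2. Supporting orders

Let $P$ be a simplicial $d$-polytope, $d\ge3$, with a facet $\sigma=\{s_1,\dots,s_d\}$. The *ball* of $(P,\sigma)$ is the boundary complex $T$ of $P$ with $\sigma$ removed. We write $F+v$ and $F-v$ for adding and deleting a vertex.

Linear orders $<_1,\dots,<_d$ on the vertices *support* $T$ if, for every facet $F$ of $T$ and every vertex $v$, there is an $i$ such that $v\ge_i x$ for all $x\in F$.

**Lemma 3** (essentially [BPS]). *The following are equivalent:*

1. *$(P,\sigma)$ is realizable.*
2. *The face poset of $T$ has dimension at most $d$.*
3. *Some $d$ orders support $T$.*
4. *$T$ is the Scarf complex of a generic suspended surface in $\mathbb R^d$, that is, of a generic artinian monomial ideal in $d$ variables.*

*Proof.* The implications 4 ⇒ 1 ⇒ 2 are immediate, and 2 ⇒ 4 is [BPS, Theorem 6.5(b)]. For 2 ⇒ 3, restrict a realizer to the vertices: some linear extension puts $v$ above the face $F-v$. For 3 ⇒ 2, send each face to the vector of its maximal ranks in the $d$ orders. This is an order embedding. ∎

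Condition 3 shows that both problems in Theorem 1 belong to NP. Part (ii) of the next lemma is Scarf's pivot rule.

**Lemma 4.** *Suppose that $d$ orders support $T$.*

(i) *Each vertex of a facet is the greatest vertex of that facet in exactly one order.*

(ii) *If $R+u$ and $R+u'$ are distinct facets, then $\min(u,u')<\max R$ in every order.*

(iii) *After renumbering the orders, $s_i$ is the greatest vertex of $T$ in order $i$.*

*Proof.* (i) Each of the $d$ vertices is greatest in at least one of the $d$ orders.

(ii) Suppose $\max R<_i u<_i u'$. By (i), $u$ is below $\max R$ in every other order. Then the support condition fails for $u$ and $R+u'$.

(iii) Fix $j$ and start at any facet. Delete its $j$-greatest vertex. If the remaining ridge is not in $\sigma$, pass to the other facet containing it, and repeat. By (ii) the $j$-maximum strictly decreases, so the walk ends at a ridge in $\sigma$.

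Hence every vertex outside $\sigma$ is $j$-greatest in some facet, for every $j$. By (i), such a vertex is not the overall maximum of any order. The $d$ overall maxima are distinct, again by (i), so they are the vertices of $\sigma$. ∎

The *one-point suspension* of $P$ at $s_d$ is the simplicial $(d+1)$-polytope $P'$ obtained by placing $P$ in $\mathbb R^d\times\{0\}$ and replacing $s_d$ by the two points $(s_d,\pm1)$. Call these $s_d$ and $s_{d+1}$. The facets of $P'$ are $F+s_{d+1}$ for all facets $F$ of $P$, and $F+s_d$ for those not containing $s_d$.

**Lemma 5.** *$(P,\sigma)$ is realizable if and only if $(P',\sigma+s_{d+1})$ is.*

*Proof.* Take supporting orders for $T$, numbered as in Lemma 4(iii). Moving $s_d$ to the bottom of orders $1,\dots,d-1$ preserves support. Add $s_{d+1}$ at the bottom of all $d$ orders. Let order $d+1$ be order $d$ with $s_d$ and $s_{d+1}$ exchanged.

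Both $s_d$ and $s_{d+1}$ are overall maxima, so consider another vertex $v$. An order $i<d$ that works for $v$ and $F$ also works for $F+s_d$ and $F+s_{d+1}$. If order $d$ works for $F$, then order $d$ works for $F+s_{d+1}$ and order $d+1$ works for $F+s_d$.

Conversely, take supporting orders for the ball of $(P',\sigma+s_{d+1})$, with $s_{d+1}$ greatest in order $d+1$. The facets $F+s_{d+1}$ show that the first $d$ orders support $T$. ∎

## 3. Gluing rooms

Let $T_0$ be the ball of $(P_0,\sigma)$. We refine it using new vertices. Each new vertex $x$ has a *carrier* $C(x)$, which is a facet of $T_0$ or a ridge not contained in $\sigma$. A ridge carries at most one new vertex, called its *door*. For an old vertex $a$ put $C(a)=\{a\}$.

The *boundary pieces* of a facet $F$ are its ridges without doors, together with the sets $R-a+x$, where $R\subset F$ is a ridge with door $x$ and $a\in R$.

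A *room* in $F$ is a family of $d$-sets, called *cells*, whose union is $\{x:C(x)\subseteq F\}$. We require that each boundary piece lies in exactly one cell, and that every other $(d-1)$-subset of a cell lies in exactly two. The vertices of $F$ are the *corners* of the room. A facet with no new vertices is its own only cell.

Choose a room in each facet, and let $T$ be the complex generated by all cells. We use two structures on a room.

A **ranking** gives, for each corner $a$, a linear order $\prec_a$ on the vertices of the room whose carrier contains $a$, with $a$ greatest. A cell *beats $v$ at $a$* if it contains some $x\succ_a v$. We require:

> (R) No cell beats a vertex $v$ of the room at every $a\in C(v)$.

A **lifting** gives each vertex $x$ of the room a position $\lambda_x\in\mathbb R^F_{\ge0}$ with support $C(x)$, and a height $\eta_x\in\mathbb R$. Corners have height zero. We require:

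> (L) The positions of the vertices of each cell $\tau$ are linearly independent. The linear function $g_\tau$ with $g_\tau(\lambda_x)=\eta_x$ for $x\in\tau$ satisfies $g_\tau(\lambda_v)>\eta_v$ for all other vertices $v$ of the room.

Condition (L) is preserved by positive rescaling of a coordinate or of a pair $(\lambda_x,\eta_x)$. We may therefore place the corners at the unit vectors.

**Lemma 6.**

(a) *A room with a ranking has a rational lifting.*

(b) *Suppose all rooms have liftings, and each door has the same position in its two rooms. Then $T$ is the ball of $(P,\sigma)$ for a simplicial polytope $P$. For fixed $d$ and rational data, $P$ can be computed in polynomial time.*

(c) *Suppose $d$ orders support $T_0$ and all rooms have rankings. If for each old vertex $a$ the orders $\prec_a$ from the different rooms have a common extension, then $d$ orders support $T$.*

*Proof.* (a) We use the exponential construction of [Sca, BPS]. For $a\in C(x)$ put $\lambda_{x,a}=N^r$, where $r$ is the rank of $x$ in $\prec_a$ and $N$ is a large integer.

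Fix a cell $\tau$. By (R), each of its vertices is greatest in $\tau$ for exactly one $\prec_a$. Divide each coordinate by its maximum on $\tau$. As $N\to\infty$, the positions of $\tau$ tend to the unit vectors. So they are independent, and the linear function $\varphi_\tau$ equal to 1 on them has coefficients tending to 1. By (R), every other vertex has a coordinate at least $N$, so $\varphi_\tau>1$ there.

Let $\psi$ be the linear function equal to 1 at the corners. Take $\eta_x=1-\psi(\lambda_x)$ and $g_\tau=\varphi_\tau-\psi$.

(b) Represent the vertices of $P_0$ by homogeneous vectors $p_a\in\mathbb R^{d+1}$. For each facet $F$, let $h_F$ be a linear function vanishing on $F$ and negative on the other vertices. For a new vertex $x$, choose $n_x$ such that $h_F(n_x)$ is the height of $x$ in $F$, for each of the at most two facets $F\supseteq C(x)$. Put
$$p_x=\sum_{a\in C(x)}\lambda_{x,a}p_a+\varepsilon n_x .$$

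Let $\tau$ be a cell in $F$. Identify $\mathbb R^F$ with $\ker h_F$ and extend $g_\tau$ linearly to $\mathbb R^{d+1}$. For each vertex $x$ of this room,
$$(h_F-\varepsilon g_\tau)(p_x)=\varepsilon\bigl(\eta_x-g_\tau(\lambda_x)\bigr)+O(\varepsilon^2).$$
For a vertex outside the room, the left side has a negative limit as $\varepsilon\to0$. By linear independence, a correction of size $O(\varepsilon^2)$ makes this function vanish on $\tau$. It remains negative on all other vertices.

So for small $\varepsilon>0$ every cell is a facet of the polytope $P$ with homogeneous vertices $p_x$, and so is $\sigma$. Every ridge of one of these facets lies in a second one. Since the dual graph of $P$ is connected, there are no other facets.

The conditions used are signs of determinants. These are polynomials in $\varepsilon$ of bounded degree with coefficients of polynomial bit size. Hence an $\varepsilon$ of polynomial bit size suffices.

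(c) Define the new order $i$ by first comparing the $i$-greatest elements of the carriers. If these are both $a$, use the common extension of the orders $\prec_a$.

Let $\tau$ be a cell in $F$ and let $v$ be a vertex. If some $b\in C(v)$ lies outside $F$, then $b$ is above all of $F$ in some old order, and $v$ is above all of $\tau$ in the corresponding new order. Otherwise (R) gives $a\in C(v)$ at which $\tau$ does not beat $v$. Choose $i$ such that $a$ is $i$-greatest in $F$. Then $v\ge_i x$ for all $x\in\tau$. ∎

## 4. Planar switching networks

A *network* is a plane digraph in which every node has two incoming arcs and one outgoing arc, or the reverse. Some nodes with two incoming arcs are designated *in-switches*. Some nodes with two outgoing arcs are designated *out-switches*. All other nodes are *junctions*.

In a *setting*, each in-switch rejects one incoming arc and each out-switch rejects one outgoing arc. An arc is *kept* if neither end rejects it. The setting is *acyclic* if the kept arcs contain no directed cycle.

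**Lemma 7.** *It is NP-hard to decide whether a network has an acyclic setting.*

*Proof.* We reduce from planar satisfiability with clauses of size two or three, where each variable occurs once with one sign and twice with the other. This problem is NP-complete [DJPSY].

*Channel $i$* consists of a junction $J_i$, an out-switch $O_i$ and an arc $J_i\to O_i$, with an external arc into $J_i$ and an external arc out of $O_i$. The channel is *closed* if $O_i$ rejects that external arc, and *open* otherwise.

The gadget $A$ has channels 0 and 1, an in-switch $I$, a junction $K$, and arcs
$$O_0\to I,\quad O_1\to I,\quad I\to K,\quad K\to J_0,\quad K\to J_1 .$$
If both channels are closed, either choice at $I$ leaves a cycle.

The gadget $B$ is obtained from $A$ as follows. Subdivide $O_1\to I$ by a junction $U$. Subdivide the external arc out of $O_1$ by a junction $W$, which becomes part of channel 1; this channel is closed when $O_1$ rejects $O_1\to W$. Add channel 2, an in-switch $I'$, a junction $K'$, and arcs
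$$W\to I',\quad O_2\to I',\quad I'\to K',\quad K'\to U,\quad K'\to J_2 .$$

Suppose channel 0 is closed in an acyclic setting of $B$. Then $I$ rejects $O_0\to I$. The cycle $IKJ_1O_1U$ forces channel 1 to be open. The cycle $IKJ_1O_1WI'K'U$ then forces $I'$ to reject $W\to I'$. Finally, the cycle $I'K'J_2O_2$ forces channel 2 to be open. Thus both gadgets satisfy:

> (P1) In an acyclic setting, channel 0 is open or all other channels are open.

They also satisfy:

> (P2) One can open exactly channel 0, or exactly the other channels, by an acyclic setting in which every kept path between external arcs runs along an open channel.

For $A$, let $I$ reject the arc from the closed channel. For $B$ with channel 0 open, let the in-switches reject $U\to I$ and $O_2\to I'$. For $B$ with channels 1 and 2 open, let them reject $O_0\to I$ and $W\to I'$.

Both gadgets are outerplanar. The gadget $A$ is the cycle $I,O_0,J_0,K,J_1,O_1$ with chord $IK$. The gadget $B$ is the cycle
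$$I,O_0,J_0,K,J_1,O_1,W,I',O_2,J_2,K',U$$
with chords $IK$, $O_1U$ and $I'K'$. In each gadget, channel 1 runs around the boundary in the direction opposite to the other channels.

Join channel 1 of $B$ and channel 0 of a new copy of $A$ into a directed cycle. These two channels cannot both be open. Regard the unused channel of $A$ as the new channel 1. The resulting plane *variable gadget* satisfies (P1) and (P2), and its three channels all run in the same direction around it.

Replace each variable by this gadget. Assign channel 0 to the literal occurring once, and channels 1 and 2 to the occurrences of its negation. For each clause, join the channels of its literals into a directed cycle. This creates no crossings, since all channels have the same direction.

Given a satisfying assignment, use (P2) to open exactly the channels of false literals. Each clause has a closed channel, so the setting is acyclic. Conversely, given an acyclic setting, (P1) provides an assignment in which every false literal has an open channel. Each clause has a closed channel, and hence a true literal. ∎

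## 5. Four rooms

Now let $d=4$. Each room below has corners $a,b,c,s$. The doors $x,y,z$, when present, have carriers $bcs$, $acs$, $abs$, respectively. The vertices $o,u,v$ have carrier $abcs$.

| Room | Cells |
|---|---|
| step | abcx, abxy, acxy, abys, bxys, cxys |
| junction | abcx, abxy, acxy, abyz, bxyz, cxyz, ayzs, bxzs, cxzs, cyzs |
| in-switch | abco, bcox, acoy, aboz, aoxy, coxy, aoxz, boxz, axys, cxys, axzs, bxzs |
| out-switch | abco, abou, acov, bcox, aoux, boux, aovx, covx, abuz, acvy, auxz, buxz, avxy, cvxy, axyz, ayzs, bxzs, cxys, xyzs |

By inspection, each boundary piece occurs once and every other triangle of a cell occurs twice. The next table gives rankings. Each order is increasing, and its final element, the corner, is omitted.

| Room | $\prec_a$ | $\prec_b$ | $\prec_c$ | $\prec_s$ |
|---|---|---|---|---|
| step | y | x | y x | x y |
| junction | z y | z x | y x | x y z |
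| in-switch | z o y | x z o | o x y | o y x z |
| out-switch | o u z y v | v x o u z | y x u o v | o u v z x y |

Condition (R) is automatic for corners. Here is the full check for the new vertices. An entry "x (b,c): abcx [s]" means that abcx is the only cell beating x at both b and c, and that it does not beat x at s.

- **Step.** x (b,c): abcx [s]. y (a,s): abys [c].
- **Junction.** x (b,c): abcx [s]. y (a,s): ayzs [c]. z (a,s): ayzs, cyzs [b].
- **In-switch.** x (c,s): axys, cxys [b]. y (a,c): abco, acoy [s]. z (b,s): bxzs [a]. o (a,b): abco [s]; aboz [c].
- **Out-switch.** x (b,s): axyz, ayzs, bxzs, xyzs [c]. y (a,s): ayzs [c]. z (a,b): abco, abou, abuz [s]. o (b,c): abco [s]; bcox [a]. u (b,c): abco, abou [s]; bcox, boux [a]. v (a,c): abco, acov [s]; acvy [b].

Both switch rooms are invariant under the simultaneous exchange $b\leftrightarrow c$, $y\leftrightarrow z$, $u\leftrightarrow v$. So each has a ranking with $y\prec_s x\prec_s z$ and a ranking with $z\prec_s x\prec_s y$.

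For the step we need more liftings than Lemma 6(a) provides.

**Lemma 8.** *Any door positions with $\lambda_{x,c}/\lambda_{x,s}>\lambda_{y,c}/\lambda_{y,s}$ extend to a lifting of the step.*

*Proof.* Rescale so that, in coordinates $(a,b,c,s)$, we have $\lambda_x=(0,1,\alpha,1)$ and $\lambda_y=(1,0,1,\beta)$ with $\alpha,\beta>1$. For rational positions the rescaling can be rational. Give both doors height 1. For the six cells, in the order listed, the coefficient vectors of $g_\tau$ are
$$(0,0,0,1),\quad \frac{(0,0,\beta-1,\alpha-1)}{\alpha\beta-1},\quad \Bigl(0,1-\frac1\beta,0,\frac1\beta\Bigr),$$
$$(0,0,1,0),\quad \Bigl(1-\frac1\alpha,0,\frac1\alpha,0\Bigr),\quad (1,1,0,0).$$
Each satisfies (L). ∎

## 6. Proof of Theorem 1

### The construction

Let $\mathcal N$ be a network. Subdivide each arc twice and extend the resulting simple plane graph to a triangulation with at least one extra vertex. Truncate all vertices of this triangulation.

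We obtain a 3-connected cubic plane graph containing a subdivision of $\mathcal N$: in the cycle replacing a vertex, keep a path through its two or three attachment points. Some vertex of the cubic graph is unused. Let $H$ be the dual triangulation, with outer face $s_1s_2s_3$ corresponding to an unused vertex.

Each node of $\mathcal N$ is now a face of $H$. Each arc passes through a nonempty sequence of further faces, and no face is used twice. In each such further face $abc$, entered through $bc$ and left through $ac$, insert a vertex $q$ adjacent to $a,b,c$. Reroute the arc through the edges
$$bc,\quad bq,\quad aq,\quad ac .$$
Call this subdivided face a *corridor*. We keep the name $H$ for the new triangulation.

Realize $H$ as a rational 3-polytope in polynomial time [OS]. Let $P_0$ be its one-point suspension at $s_3$. Put $s=s_4$ and $\sigma=s_1s_2s_3s_4$. The pair $(P_0,\sigma)$ is realizable by Schnyder's theorem and Lemma 5. Its ball $T_0$ has a facet $f+s$ for every inner face $f$ of $H$.

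Put a door on $e+s$ for every edge $e$ of $H$ crossed by an arc. Insert rooms as follows, leaving all other facets unchanged.

- **Corridors.** Call the four doors $x_0,x_1,x_2,x_3$, in order. Use three steps, in which the roles $(a,b,c;x,y)$ are played by
$$(q,c,b;x_0,x_1),\qquad (a,b,q;x_1,x_2),\qquad (c,q,a;x_2,x_3).$$
- **Junctions.** Use the junction room, with $x$ on an incoming arc and $z$ on an outgoing arc.
- **In-switches.** Use the in-switch room, with $x$ on the outgoing arc.
- **Out-switches.** Use the out-switch room, with $x$ on the incoming arc.

Call the resulting complex $T$.

### T always comes from a polytope

Lift the node rooms by Lemma 6(a), scaled so that every door has $s$-coordinate 1. Give position $(1,1,1)$ to each door between two consecutive corridors.

In each corridor the positions of $x_0$ and $x_3$ are now fixed. Choose positions for $x_1$ and $x_2$, with $s$-coordinate 1, such that
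$$\lambda_{x_0,b}>\lambda_{x_1,b},\qquad \lambda_{x_1,q}>\lambda_{x_2,q},\qquad \lambda_{x_2,a}>\lambda_{x_3,a}.$$
This is always possible, because the three inequalities involve different coordinates. Lemma 8 lifts the three steps. Lemma 6(b) now computes in polynomial time a simplicial 4-polytope $P$ such that $T$ is the ball of $(P,\sigma)$.

### An acyclic setting gives a realization

Use the rankings of Section 5. At the switches, choose the ranking in which $\prec_s$ orders the doors as follows:

- at an in-switch: unrejected input, output, rejected input;
- at an out-switch: rejected output, input, unrejected output.

We check the hypothesis of Lemma 6(c).

Let $p$ be a vertex of $H$. The rooms $f+s$ containing $p$ are arranged cyclically. Apart from $p$, their orders $\prec_p$ share only doors between consecutive rooms. Some edge at $p$ has no door. Indeed, every edge with a door belongs to a corridor, and the doorless edges $ab$ and $cq$ of a corridor cover its four vertices. So the orders overlap along paths, in one new vertex at a time, and have a common extension.

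For $\prec_s$, put the new vertices that are not doors first. It remains to show that the relations between doors are acyclic. Along each arc of $\mathcal N$ the doors form an increasing chain. A cycle cannot stay within one node room, so it traverses the whole chains of the arcs of a closed directed walk in $\mathcal N$. For a rejected arc, either the first door has no preceding door or the last door has no succeeding door. So the walk uses only kept arcs, which is impossible.

By Lemmas 6(c) and 3, $(P,\sigma)$ is realizable.

### A realization gives an acyclic setting

Take any four orders supporting $T$. By Lemma 4(iii), $s$ is greatest in one of them. Denote this order by $<$ and call greater vertices *later*. For a triangle $R$, write $w<R$ for $w<\max R$. Lemma 4(ii) says:

> (★) If $R+w$ and $R+w'$ are distinct cells, then $\min(w,w')<R$. In particular, $w<R$ if $w'=s$.

**Step.** *The latest of $a,b,c,x,y$ is $b$ or $y$.*

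By (★), $x<aby$ and $a<bxy$. Suppose $c$ is latest. Applying (★) to $abx$ and $axy$ gives $y<abx$ and $b<axy$. Then none of $a,b,x,y$ is the latest of these four, a contradiction.

**Corridor.** *The latest of $a,b,c,q,x_0,x_1,x_2,x_3$ is $x_3$.*

If the latest vertex belongs to the first step, it is $c$ or $x_1$. This excludes $b,q,x_0$. If it belongs to the second step, it is $b$ or $x_2$. This excludes $a,x_1$. If it belongs to the third step, it is $q$ or $x_3$. This excludes $c,x_2$.

Consequently, the last door of every arc is later than its first door. It is also later than both ends of the edge of $H$ on which it lies.

**Junction.** *We have $x<y<z$.*

Since $x$ is the last door of an arc, $x>b,c$. By (★), $x<cyz$ and $y<cxz$. So $z$ is later than $b,c,x,y$. Applying (★) to $aby$ and $bxy$ now gives $x<aby$ and $a<bxy$. Thus $y$ is the latest of $a,b,x,y$.

**In-switch.** *We have $\min(y,z)<x$.*

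By symmetry assume $y<z$. Since $y$ is the last door of an arc, $y>a$. By (★), $y<aox$ and $o<axy$. Thus $x$ is the latest of $a,o,x,y$.

**Out-switch.** *We have $x<\max(y,z)$.*

By (★), $x<ayz$ and $a<xyz$. Thus the latest of $a,x,y,z$ is $y$ or $z$.

Let each in-switch reject the arc of its later input door. Let each out-switch reject the arc of its earlier output door. At every node, each kept input door is then earlier than each kept output door. Along a cycle of kept arcs, the first doors of the arcs would strictly increase. Hence the setting is acyclic.

With Lemma 7, this proves the first assertion of Theorem 1 for $d=4$. Lemma 5 extends it to every $d\ge4$.

### When the facet is not prescribed

Let $(P,\sigma)$ have ball $T$. Take a $d$-simplex with a distinguished facet $\sigma_0$; this pair is realizable. Insert copies of $T$ as rooms in two other facets, with $\sigma$ as the set of corners.

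A Schlegel diagram gives a lifting of these rooms. Explicitly, choose a point $w$ beyond $\sigma$ and beneath all other facets of $P$, and write $p_x=\sum_{a\in\sigma}\lambda_{x,a}p_a-\eta_xw$ in homogeneous coordinates. Lemma 6(b) produces a polytope $P^*$.

If $(P,\sigma)$ is realizable, its supporting orders give rankings of both rooms, by Lemma 4(iii). The rooms share no new vertices, so $(P^*,\sigma_0)$ is realizable by Lemma 6(c).

Conversely, deleting any facet of $P^*$ leaves one copy of $T$ intact. If the result is realizable, the face poset of $T$ has dimension at most $d$. Then $(P,\sigma)$ is realizable by Lemma 3. ∎

## 7. Proof of Theorem 2

A *4-to-1 game* consists of a bipartite graph with sides $U,W$, positive edge weights summing to 1, and an alphabet $\Sigma_v$ for each vertex $v$. Each edge $e=uw$ carries a map $\pi_e:\Sigma_u\to\Sigma_w$ with fibers of size at most four. A labeling $\ell$ satisfies $e$ if $\pi_e(\ell(u))=\ell(w)$. The *value* of the game is the largest weight satisfied by a labeling.

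We first prove an oriented version of the coloring reductions of Dinur–Mossel–Regev [DMR] and Guruswami–Sandeep [GS]. Write $I_i^{\le k}$ for the degree-at-most-$k$ influence under the uniform measure, as in [DMR]. For a $[0,1]$-valued function these influences sum to at most $k$. We use the following consequence of [DMR, Theorem 3.1].

> Let $K$ be a symmetric, irreducible, aperiodic Markov matrix on a finite set $\Omega$, and let $\mu>0$. There are $k$ and $\gamma>0$ such that the following holds for all $n$. If $f,g:\Omega^n\to[0,1]$ have means at least $\mu$ and $\langle f,K^{\otimes n}g\rangle=0$, then some $i$ has $I_i^{\le k}(f)\ge\gamma$ and $I_i^{\le k}(g)\ge\gamma$.

Fix a large prime $p\equiv3\pmod4$, and let $Q$ be the set of nonzero squares in $\mathbb F_p$. The Paley tournament has an arc $a\to b$ when $b-a\in Q$.

**Lemma 9.** *There is a symmetric, irreducible, aperiodic Markov matrix $K$ on $\Omega=\mathbb F_p^4$ such that $K(x,y)>0$ implies $x_i+y_j\in Q$ for all $i,j$.*

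*Proof.* Write $x\sim y$ if all $x_i+y_j$ lie in $Q$. By Weil's bound, any at most four translates of $Q$ have at least $p/16-O(\sqrt p)$ common elements (compare [GrS]). So every $x$ has at least $c|\Omega|$ neighbors, where $c=17^{-4}$.

For $X,Y\subseteq\Omega$, the number of related pairs in $X\times Y$ is
$$2^{-16}|X||Y|+O(p^{-1/2})|\Omega|^2 .$$
To see this, let $\xi$ be the quadratic character and expand $\prod_{i,j}(1+\xi(x_i+y_j))/2$. This product is the indicator of $\sim$ outside an $O(1/p)$ fraction of pairs. In a nonconstant term, choose one factor $\xi(x_i+y_j)$ and fix the other six variables. The remaining sum has the form $\sum\alpha(x_i)\beta(y_j)\xi(x_i+y_j)$ with $|\alpha|,|\beta|\le1$. Its absolute value is at most $p^{3/2}$, because the matrix $(\xi(a+b))$ has norm $\sqrt p$. Thus, for large $p$, any two sets of density at least $c$ contain a related pair.

It follows that $|N(X)|>|X|$ for every nonempty proper subset $X$, where $N(X)$ is its set of neighbors. Otherwise $Y=\Omega\setminus N(X)$ is nonempty, and
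$$|X|\ge|N(X)|\ge c|\Omega|,\qquad |Y|\ge|\Omega\setminus X|\ge|N(Y)|\ge c|\Omega|,$$
although $X\times Y$ contains no related pair.

So the graph of $\sim$ is connected and not bipartite. By Hall's theorem, each related pair extends to a permutation of $\Omega$ contained in $\sim$. Let $K$ be the average of the matrices of all permutations contained in $\sim$. It is symmetric because this set of permutations is closed under inversion. ∎

**Lemma 10.** *For every $m$ there is $\varepsilon>0$ such that a 4-to-1 game with bounded alphabets can be transformed in polynomial time into a digraph $D$ with these properties. If the value is 1, then $D$ has a homomorphism to the Paley tournament. If the value is at most $\varepsilon$, then $D$ is not $m$-colorable.*

*Proof.* The vertices of $D$ are the pairs $(u,x)$ with $u\in U$ and $x\in\mathbb F_p^{\Sigma_u}$. For edges $e=uw$ and $e'=u'w$, possibly equal, add the arc $(u,x)\to(u',y)$ if
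$$y_j-x_i\in Q\quad\text{whenever }\pi_e(i)=\pi_{e'}(j).$$
A labeling $\ell$ of value 1 gives the homomorphism $(u,x)\mapsto x_{\ell(u)}$.

Now suppose $D$ is properly $m$-colored. For each $u$, choose a most frequent color $\kappa(u)$ on the vertices $(u,x)$, and let $f_u$ be its indicator function. For $e=uw$, group the variables of $f_u$ by the fibers of $\pi_e$, padding each group to size four with dummy variables. This gives a function $f_e$ on $\Omega^{\Sigma_w}$. The orthogonal expansion gives
$$I_b^{\le k}(f_e)\le\sum_{i\in\pi_e^{-1}(b)}I_i^{\le4k}(f_u).$$
Take $k,\gamma$ from the quoted theorem for $K$ and $\mu=1/m$. Put
$$L(u)=\{i:I_i^{\le4k}(f_u)\ge\gamma/4\}.$$
Then $|L(u)|\le\Lambda:=16k/\gamma$.

Let $e=uw$ and $e'=u'w$ satisfy $\kappa(u)=\kappa(u')$. Since the coloring is proper, the function $x\mapsto f_e(-x)$ is orthogonal to $K^{\otimes\Sigma_w}f_{e'}$. Negation preserves influences, so $\pi_e(L(u))$ and $\pi_{e'}(L(u'))$ intersect. Taking $e=e'$ shows that these lists are nonempty.

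For each $w$, choose a value of $\kappa$ carrying at least a $1/m$ fraction of the weight at $w$, and one edge $e_0=u_0w$ with that value. Label $w$ uniformly from $\pi_{e_0}(L(u_0))$, and label each $u$ uniformly from $L(u)$. The expected satisfied weight is at least $1/(m\Lambda^2)$. Choose $\varepsilon$ smaller than this. ∎

The *line digraph* $\delta D$ has the arcs of $D$ as its vertices, with an arc from $uv$ to $vw$. The vertices of $\delta^rD$ are therefore the directed walks with $r$ arcs. We need two classical facts; see [PR], and [KOWŽ] for their use in hardness proofs.

1. **$\chi(D)\le2^{\chi(\delta D)}$.** Color each vertex by the set of colors on its outgoing arcs.
2. **$\delta^rK_p$ is 3-colorable for some $r$,** where $K_p$ has arcs in both directions. If a digraph is $n$-colorable with $n\ge5$, encode its colors as incomparable subsets of $\{1,\dots,n-1\}$. Color $uv$ by an element of the set of $u$ that is missing from the set of $v$. Repeating this reaches four colors. Finally, color a walk $uvw$ by the color of $v$, unless that color is 4. In that case use a color in $\{1,2,3\}$ different from those of $u$ and $w$.

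**The graph.** Fix such an $r$. Let $m$ be the result of applying $n\mapsto2^n$ to $2^t$ a total of $2r+1$ times. Construct $D$ by Lemma 10.

If $D$ has a loop or a directed 2-cycle, the game does not have value 1. In that case output a fixed complete graph of dimension greater than $t$, which exists by [HM].

Otherwise let $E=\delta^{2r}D$, which also has no loops or 2-cycles. Let $G$ have the vertices of $E$, with an edge $uv$ whenever $u\to x\to v$ in $E$ for some $x$.

**Value at most $\varepsilon$.** Suppose $\dim G\le t$, and take a realizer $<_1,\dots,<_t$. Color each arc $u\to x$ of $E$ by $S(u,x)=\{i:u<_ix\}$. If $u\to x\to v$, some order $i$ puts $x$ above the edge $uv$, and hence above $u$ and $v$. So $i\in S(u,x)\setminus S(x,v)$. Thus $\chi(\delta E)\le2^t$. Fact 1 gives $\chi(D)\le m$, a contradiction.

**Value 1.** Let $h$ be a homomorphism from $D$ to the Paley tournament. A tournament has no 2-cycles, so $h(v_i)\ne h(v_{i+2})$ along every walk. Therefore
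$$(v_0,\dots,v_{2r})\mapsto(h(v_0),h(v_2),\dots,h(v_{2r}))$$
sends adjacent vertices of $G$ to adjacent vertices of $\delta^rK_p$. By Fact 2, $G$ is 3-colorable.

It is known that 4-colorable graphs have dimension at most 4 (see [AFT]); we recall the proof. Arrange the color classes from top to bottom as $ABCD$, $BADC$, $CDAB$ and $DCBA$. Use a fixed order inside each class, reversed when that class is on top. Each class lies above each other class twice, with opposite internal orders. So every vertex lies above both ends of any edge not containing it, in some order. Sending vertices to their rank vectors and edges to coordinatewise maxima embeds the incidence poset in $\mathbb R^4$. ∎
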